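\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\GSp{\mathrm{GSp}}
\def\bK{\mathbf{K}}
\def\Re{\operatorname{Re}}
\def\diag{\operatorname{diag}}
\def\vol{\mathrm{vol}}
\def\d{\,\mathrm{d}}
\def\bsl{\backslash}
\def\fO{\mathfrak{O}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fC{\mathfrak{C}}
\def\fL{\mathfrak{L}}
\def\xd{\mathfrak{x}}
\def\cX{\mathcal{X}}
\def\one{\mathbf{1}}
\def\mn{\mathrm{min}}
\def\sub{\mathrm{sub}}
\def\spl{\mathrm{spl}}
\def\reg{\mathrm{reg}}

\begin{document}

\pagestyle{plain}
\title{A short computation of the unipotent coefficients in the trace formula for the symplectic group of rank~2}
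\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffmann and Wakatsuki expressed Arthur's unipotent coefficients for $\GSp(2)$ and $\Sp(2)$ over a number field through Hecke $L$-functions and the Shintani zeta function of binary quadratic forms. We give a short proof for both groups at once. Its estimates come from a Riemann sum in one variable and the divisor bound, and it assumes nothing about prehomogeneous zeta functions. We also restore a factor missing from one term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a reductive group over a number field $F$. Arthur \cite{A85} wrote the unipotent part of the trace formula for $G$ as a combination of weighted orbital integrals. His argument gives the existence of the coefficients $a^M(S,u)$ but not their values. The coefficients of all other conjugacy classes reduce to these \cite{A86}.

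The values for $\GL(2)$ and $\SL(2)$ are classical \cite{GJ,LL}, and Chaudouard \cite{Ch3} has recently found them for $\GL(n)$. The groups $\GSp(2)$ and $\Sp(2)$ were treated by Hoffmann and Wakatsuki \cite{HW}, whose proof is the only complete one that we know. It rests on the work of Saito \cite{Sa} and Yukie \cite{Yu} on prehomogeneous zeta functions, on truncated Tate integrals in several variables, on tables of weight factors, and on estimates for about thirty auxiliary integrals. Later work covers parts of the problem in greater generality. Hoffmann \cite{Ho} treats the principal class. Finis and Lapid \cite{FL1} prove convergence for each geometric class, without evaluating its contribution. A zeta integral for the subregular class of $G_2$ is obtained in \cite{FHW}.

In this paper we prove the main theorem of \cite{HW} directly. There are three simplifications.
\begin{enumerate}
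\item Each kernel is treated as a Riemann sum. The isotropic binary forms, which cause most of the estimates in \cite{HW}, are discarded by the divisor bound. One proposition then gives the convergence of both subregular terms and the pole of the Shintani zeta function.
\item The averaged regular kernel is the distribution function of a rapidly decreasing density on the plane. The regular term is a moment of order two of this density, so it can be read off from an ordinary Tate integral.
\item The weight factors come from heights of eigenvectors of a triangular matrix. On the regular class, one formula gives them for all Levi subgroups.
\end{enumerate}

We keep from \cite{HW} the division into five terms, the use of the mean value formula for the split subregular class, and the character sum of Labesse and Langlands \cite{LL}. Cutting off the cusp and discarding reducible forms is Davenport's method \cite{Da}; see \cite{BSW} for global fields, and \cite{FL2} for general convergence theorems for prehomogeneous zeta functions. The Euler products of Section~\ref{s:shintani} are known \cite{Dat,Sa,HW}, and we derive them again. Derivatives of zeta integrals describe the regular term in \cite{Ho,Ch2} as well, and adelic weighted integrals like that of Theorem~\ref{t:spl} occur in \cite{HW,Ch1}.

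Besides Arthur's definitions, we use Tate's thesis, reduction theory and Siegel's mean value formula for $\SL(2)$, two Tamagawa numbers, and one combinatorial lemma of Arthur.

\subsection{Basic objects}\label{s:basic}

Our normalizations are those of \cite{HW}. Let $S$ be a finite set of places containing the infinite places and those above $2$. In particular $|2|_S=1$. The measure $\prod_v\mathrm{d}x_v$ on the adele ring $\A$ gives mass one to $\A/F$ and to each $\fO_v$. Put $c_v=(1-q_v^{-1})^{-1}$ for finite $v$, where $q_v$ is the order of the residue field, and $c_v=1$ otherwise. We set $\mathrm{d}^\times x=\prod_v c_v\,\mathrm{d}x_v/|x_v|_v$ and $c_S=\prod_{v\in S}c_v$. Then $F^\times\bsl\A^1$ has volume $c_F=\operatorname{Res}_{s=1}\zeta_F(s)$, and the partial zeta function $\zeta^S$ has residue $c_F^S=c_F/c_S$.

Let $G$ be $\GSp(2)$ or $\Sp(2)$, with similitude factor $\mu$. It acts on row vectors in $F^4$, the symplectic form being given by $\langle e_1,e_3\rangle=\langle e_2,e_4\rangle=1$. Let $P_0=M_0N_0$, where $M_0$ is the diagonal torus and $N_0$ consists of the matrices
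\[
n(x)=n(x_1,x_2,x_3,x_4)=
\begin{pmatrix}1&x_2&x_4&x_3\\0&1&x_3-x_1x_2&x_1\\0&0&1&0\\0&0&-x_2&1\end{pmatrix}.
\]
Denote the root belonging to $x_j$ by $\alpha_j$. Then $\alpha_1,\alpha_2$ are simple, and the fundamental weights are
\[
\varpi_1=\alpha_3=\alpha_1+\alpha_2,\qquad \varpi_2=\tfrac12\alpha_4=\tfrac12\alpha_1+\alpha_2.
\]
The stabilizers of $Fe_3+Fe_4$ and of $Fe_3$ are $P_1=M_1N_1$ and $P_2=M_2N_2$. The coordinates on $N_i$ are $x_i,x_3,x_4$. We write
\begin{gather*}
n_\mn(\alpha)=n(0,0,0,\alpha),\qquad n_\reg(\alpha)=n(\alpha,1,\alpha,0),\\
n_\sub\begin{pmatrix}x_4&x_3\\x_3&x_1\end{pmatrix}=n(x_1,0,x_3,x_4),
\end{gather*}
and identify $N_1$ with the space $V$ of binary quadratic forms by $n_\sub$. Put $\xd_d=\diag(1,-d)\in V$.

Let $\bK=\prod_v\bK_v$, where $\bK_v$ is $G(\fO_v)$ or $G(F_v)\cap\mathrm{U}(4)$. We give $\bK$ mass one and use the coordinate measures on the $N_i$. The measures on $\fa_{M_0}^G$, $\fa_{M_1}^G$ and $\fa_{M_2}^G$ are $\mathrm{d}\varpi_1\,\mathrm{d}\varpi_2$, $\mathrm{d}\varpi_1$ and $\mathrm{d}\varpi_2$. A Haar measure on $G(\A)^1$ now fixes the volumes $\vol_M$ of $M(F)\bsl M(\A)^1$ through the Iwasawa decomposition.

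We extend $f\in C_c^\infty(G(F_S)^1)$ to $G(\A)^1$ by the characteristic function of $\prod_{v\notin S}\bK_v$ and put $f_\bK(g)=\int_\bK f(k^{-1}gk)\d k$. For $T\in\fa_{M_0}^G$, the unipotent term $J^T_{\mathrm{unip}}(f)$ is the integral over $g\in G(F)\bsl G(\A)^1$ of
\[
\sum_{(P,\gamma)}(-1)^{\dim\fa_M^G}\sum_{\delta\in P(F)\bsl G(F)}
\hat\tau_P(H_P(\delta g)-T)\int_{N(\A)}f(g^{-1}\delta^{-1}\gamma n\delta g)\d n .
\]
Here $P=MN\supset P_0$, and $\gamma\in M(F)$ is unipotent. With $T_i=\varpi_i(T)$ and $\tau_i=\one_{\varpi_i(H)>T_i}$, the factor $\hat\tau_P(H-T)$ is $1,\tau_1,\tau_2,\tau_1\tau_2$ for $P=G,P_1,P_2,P_0$. The pair $(G,1)$ contributes $\vol_Gf(1)$. The other pairs are distributed over four integrals:
\begin{itemize}
\item $J_\mn$ takes the $(G,\gamma)$ with $\gamma$ conjugate to some $n_\mn(\alpha)$;
\item $J^T_\sub$ takes $(P_1,1)$ and the $(G,\gamma)$ with $\gamma$ conjugate to $n_\sub(x)$ for some anisotropic $x\in V(F)$;
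\item $J^T_\spl$ takes $(P_2,1)$ and the $(G,\gamma)$ with $\gamma$ conjugate to $n_\sub(\xd_1)$;
\item $J^T_\reg$ takes $(P_0,1)$, the $(P_1,\gamma)$ and $(P_2,\gamma)$ with $\gamma\neq1$, and the $(G,\gamma)$ with $\gamma$ regular.
\end{itemize}

By \cite[Theorem 8.1]{A85}, the $a^G(S,u)$ are the unique numbers such that
\begin{multline}\label{e:fine}
J^T_{\mathrm{unip}}(f)=\frac{\vol_{M_0}}8J^T_{M_0}(1,f)
+\frac12\sum_{i=1}^2\sum_u a^{M_i}(S,u)J^T_{M_i}(u,f)\\
+\sum_u a^G(S,u)J_G(u,f)
\end{multline}
at Arthur's base point, which for our $\bK$ is $T=0$. In each sum $u$ runs through the rational unipotent elements up to conjugacy over $F_S$. The integrals $J_M^T(u,f)$ are recalled in Section~\ref{s:weights}. We shall obtain \eqref{e:fine} for all $T$.

\subsection{Summary of results on coefficients}

For $G=\Sp(2)$, let $\cX$ be the finite group of characters $\chi$ of $F^\times\bsl\A^\times$ that satisfy $\chi^2=1$ and are unramified outside $S$. For $G=\GSp(2)$, let $\cX=\{1\}$. We put
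\[
\Lambda(s,\alpha)=\sum_{\chi\in\cX}\chi_S(\alpha)L^S(s,\chi)\qquad(\alpha\in F_S^\times),
\]
and denote by $\fc(\chi)$ and $\fc'(\chi)$ the coefficients of $(s-1)^0$ and $(s-1)^1$ in the Laurent series of $L^S(s,\chi)$.

For $\alpha\in F_S^\times$, let $[\alpha]$ be $\alpha(F_S^\times)^2$ for $\Sp(2)$ and $F_S^\times$ for $\GSp(2)$. For a non-degenerate $x\in V(F_S)$, let $[x]$ consist of the forms with the same determinant modulo squares and, in the case of $\Sp(2)$, the same Hasse invariants $\varepsilon_v$ for $v\in S$. Here $\varepsilon_v(\diag(a,b))=(a,a)_v(a,b)_v(b,b)_v$. The orbital integrals are normalized by
\begin{align*}
J_G(n_\mn(\alpha),f)&=c_S\int_{[\alpha]}f_\bK(n_\mn(y))\,|y|_S\d y,\\
J_G(n_\sub(x),f)&=2^{|S|}c_S\int_{[x]}f_\bK(n_\sub(y))\d y,\\
J_G(n_\reg(\alpha),f)&=c_S^2\int_{[\alpha]\times F_S^3}f_\bK(n(y))\d y.
\end{align*}

Up to factors $\GL(1)$, the groups $M_1$ and $M_2$ are $\GL(2)$ or $\SL(2)$. Their coefficients are known from \cite{GJ} and \cite[(5.11)]{LL}. One has $a^{M_i}(S,1)=\vol_{M_i}$ and
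\begin{equation}\label{e:rankone}
\begin{aligned}
a^{M_1}(S,n(0,1,0,0))&=\frac{\vol_{M_0}}{2c_F}\,\fc(1),\\
a^{M_2}(S,n(\alpha,0,0,0))&=\frac{\vol_{M_0}}{2c_F}\sum_{\chi\in\cX}\chi_S(\alpha)\fc(\chi).
\end{aligned}
\end{equation}

For $d_S\in F_S^\times$, let $\mathfrak Q(d_S)$ be the set of non-trivial classes $d\in F^\times/(F^\times)^2$ that lie in $d_S(F_S^\times)^2$. Let $\chi_d$ be the character of $F(\sqrt d)/F$, and let $N(\mathfrak f_d^S)$ be the product of the $q_v$ over the places $v\notin S$ at which it ramifies. The Shintani zeta function is
\[
\xi^S(s;d_S)=\frac{\zeta^S(2s-1)\zeta^S(2s)}{\zeta^S(2)}
\sum_{d\in\mathfrak Q(d_S)}\frac{L^S(1,\chi_d)}{L^S(2s,\chi_d)\,N(\mathfrak f_d^S)^{s-1/2}}.
\]
We shall continue it to $\Re s>1$. Let $\fC_F(S,d_S)$ be its constant term at $s=3/2$. Finally put
\[
\fL(x)=\prod_{v\in S}\varepsilon_v(x)\sum_{d\in\mathfrak Q(-\det x),\ \chi_d\in\cX}L^S(1,\chi_d),
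\]
which is zero for $\GSp(2)$.

\begin{thm}\label{t:main}
The integrals $J_\mn$, $J^T_\sub$, $J^T_\spl$ and $J^T_\reg$ converge absolutely for every $T$. The non-trivial unipotent classes of $G(F_S)$ are represented by $n_\mn(\alpha)$, $n_\sub(x)$ and $n_\reg(\alpha)$, with one rational $\alpha$ from each $[\alpha]$ and one rational $x$ from each $[x]$. Their coefficients are
\begin{align*}
a^G(S,n_\mn(\alpha))&=\frac{\vol_{M_2}}{2c_F}\,\Lambda(2,\alpha),\\
a^G(S,n_\sub(x))&=\frac{\vol_{M_1}}{2c_F}\Bigl\{\fC_F(S,-\det x)+\fL(x)
+\one_{x\in[\xd_1]}\,c_F^S\frac{(\zeta^S)'(3)}{\zeta^S(3)}\Bigr\},\\
a^G(S,n_\reg(\alpha))&=\frac{\vol_{M_0}}{4c_F^2}\sum_{\chi\in\cX}\chi_S(\alpha)
\bigl\{2\fc(\chi)\fc(1)+w(\chi)\fc'(\chi)c_F^S\bigr\},
\end{align*}
where $w(1)=3$ and $w(\chi)=1$ for $\chi\ne1$.
\end{thm}

If $z\in G(F)$ is central and is a unit outside $S$, we obtain the same statements for the elements $zu$ on replacing $f$ by $f(z\,\cdot)$. This gives Theorems 6.5 and 7.5 of \cite{HW}, with one correction: \emph{the factor $c_F^S$ in the subregular coefficient is absent there}. (We refer to the arXiv version throughout.) The last display in the proof of \cite[Theorem 6.3]{HW} equates
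\[
\vol_{M_2}\int_{N_2(\A)}f_\bK(n)\d n\qquad\text{and}\qquad
\frac{\vol_{M_1}}{c_F}J_G(n_\sub(\xd_1),f).
\]
Adding a place $v$ to $S$ does not change the first quantity. It multiplies the second by $c_v$, since the split forms have measure $1/2$ in $V(\fO_v)$ by Lemma~\ref{l:local}. Lemmas~\ref{l:mean} and~\ref{l:compare} show that the correct denominator is $c_S$.

\section{Preliminaries}

\subsection{Further notation}

Let $P=MN\supset P_0$ have modular character $\delta_P$. For $H\in\fa_M^G$, we write $\langle\varphi\rangle_H$ for the mean of $\varphi$ over $\{p\in P(F)\bsl P(\A)\mid H_P(p)=H\}$ with respect to the invariant probability measure. Thus
\begin{equation}\label{e:iwasawa}
\int_{P(F)\bsl G(\A)^1}\varphi(g)\d g
=\vol_M\int_\bK\int_{\fa_M^G}\bigl\langle\delta_P^{-1}\varphi(\,\cdot\,k)\bigr\rangle_H\d H\d k.
\end{equation}
If $P=P_i$ is maximal, we use $r=\varpi_i(H)$ in place of $H$.

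We embed $\R_{>0}$ diagonally at the infinite places in such a way that $|t|=t$. The height $\|x\|_v$ of a vector is $\max|x_j|_v$, $(\sum|x_j|^2)^{1/2}$ or $\sum|x_j|^2$ according as $v$ is finite, real or complex. The products over $S$ and over all places are $\|x\|_S$ and $\|x\|$. The \emph{size} of $\xi\in F$ is the $[F:\Q]$-th power of the largest absolute value of its conjugates. For every $B>0$, a fixed fractional ideal has $O(B)$ non-zero elements of size at most $B$.

All estimates are uniform over bounded sets of test functions, that is, sets with a common compact support, a common level, and uniformly bounded derivatives of each order.

\subsection{Riemann sums}

For $\phi\in C_c^\infty(\A)$ and $t\in\A^\times$, set
\[
I\phi=\int_\A\phi(x)\d x,\qquad R_t\phi=|t|\sum_{\xi\in F^\times}\phi(t\xi).
\]

\begin{lem}\label{l:riemann}
Uniformly in $t\in\A^\times$ and $b\in\A$, we have
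\[
|t|\sum_{\xi\in F}\phi(t\xi+b)=I\phi+O(|t|),\qquad R_t\phi=I\phi+O(\min(1,|t|)).
\]
Moreover, $R_t\phi=0$ when $|t|$ is large.
\end{lem}

\begin{proof}
As $F^\times\bsl\A^1$ is compact, we may take $t\in\R_{>0}$. By Poisson summation, the first error is at most $\sum_{\xi\neq0}|\hat\phi(\xi/t)|$. Only the $\xi$ in a fixed fractional ideal contribute, and $\hat\phi(\xi/t)\ll(1+\operatorname{size}(\xi)/t)^{-2}$. Hence the sum is $O(t)$. The last assertion holds because $|t\xi|=|t|$, while the idele norm is bounded on the support of $\phi$. These two facts imply the second estimate.
\end{proof}

In particular, $R_t$ is bounded uniformly in $t$, so we may apply the lemma to several variables in turn. For $u\in N_0(\A)$ and $m\in M_0(\A)$, put $t_j=m^{-\alpha_j}$. Then
\[
(um)^{-1}n(\xi)\,um=n(t_1\xi_1,\,t_2\xi_2,\,t_3\xi_3+b_3,\,t_4\xi_4+b_4),
\]
where $b_j$ depends only on $u$, $m$ and $\xi_1,\dots,\xi_{j-1}$. Let $\Phi\in C_c^\infty(N_0(\A))$, and suppose that $|t_3|,|t_4|\ll1$. Summing first over $\xi_4$ and then over $\xi_3$, we get
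\begin{multline}\label{e:inner}
|t_3t_4|\sum_{\xi_3,\xi_4\in F}\Phi\bigl((um)^{-1}n(\xi)\,um\bigr)\\
=\int_{\A^2}\Phi(n(t_1\xi_1,t_2\xi_2,x_3,x_4))\d x_3\d x_4+O(|t_3|+|t_4|).
\end{multline}
The error vanishes unless $(t_1\xi_1,t_2\xi_2)$ lies in a fixed compact set. The same holds for functions on $N_i(\A)$, $i=1,2$, with $\xi_{3-i}=0$.

Let $N_1^*\subset N_1(F)$ be the set of anisotropic forms, and let $N_2^*\subset N_2(F)$ be defined by $(\xi_2,\xi_3)\ne0$. For a function $\Phi$ on $N_i(\A)$ and $p\in P_i(\A)$, put
\[
\Theta_i\Phi(p)=\delta_{P_i}(p)^{-1}\sum_{\gamma\in N_i^*}\Phi(p^{-1}\gamma p).
\]

\begin{prop}\label{p:equi}
Let $i\in\{1,2\}$, $\Phi\in C_c^\infty(N_i(\A))$ and $0<\epsilon<1$. For $r$ bounded below,
\[
\Bigl\langle\Bigl|\Theta_i\Phi-\int_{N_i(\A)}\Phi\Bigr|\Bigr\rangle_r\ll e^{-(1-\epsilon)r}.
\]
\end{prop}

\begin{proof}
We integrate over a Siegel set. Thus $p=umk$, where $k\in\bK\cap M_i(\A)$ can be absorbed into $\Phi$ and $h=\alpha_{3-i}(H_{P_0}(m))$ is bounded below. The measure is $e^{-h}\d h$ times a finite measure in the other variables, which stay in compact sets. We have
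\[
(|t_i|,|t_3|,|t_4|)=
\begin{cases}(e^{-r+h},\,e^{-r},\,e^{-r-h})&\text{if }i=1,\\
(e^{-r+h/2},\,e^{-r-h/2},\,e^{-2r})&\text{if }i=2.\end{cases}
\]
In both cases $\delta_{P_i}(p)^{-1}=|t_it_3t_4|$ and $|t_3|,|t_4|\ll\min(1,|t_i|)$. By \eqref{e:inner} and Lemma~\ref{l:riemann},
\begin{equation}\label{e:mainbody}
|t_it_3t_4|\sum_{n(\xi)\in N_i(F),\ \xi_i\ne0}\Phi(p^{-1}n(\xi)p)=\int\Phi+O(\min(1,|t_i|)).
\end{equation}

For $i=2$ we must add the terms with $\xi_2=0$ and $\xi_3\ne0$. They contribute $O(|t_2|)$, by \eqref{e:inner} for a majorant of $|\Phi|$. The total error is $O(e^{-r+h/2})$, and its integral against $e^{-h}\d h$ is $O(e^{-r})$.

For $i=1$, every anisotropic form has $\xi_1\ne0$. So we must remove from \eqref{e:mainbody} the terms with
\[
\xi_3^2-\xi_1\xi_4=\rho^2,\qquad \rho\in F.
\]
Since $N_1$ is abelian, we may take $u\in M_1(\A)$, and then $m^{-1}um$ stays in a compact set. Hence in a non-zero term $\xi_j$ lies in a fixed fractional ideal and has size $O(|t_j|^{-1})$. Put $B=e^r$. As $\xi_1\neq0$, we have $e^h\ll B$. Therefore $\xi_1,\xi_3,\rho$ have size $O(B)$, and $\xi_4$ has size $O(B^2)$; also $\rho$ lies in a fixed fractional ideal.

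There are $O(B^2)$ terms with $\xi_4=0$. For the others there are $O(B^2)$ pairs $(\xi_3,\rho)$, and each pair determines $\xi_1\xi_4\ne0$. The divisor bound leaves $O(B^{\epsilon/2})$ choices for the ideal $(\xi_1)$. By Dirichlet's unit theorem, each has $O(B^{\epsilon/2})$ generators of size $O(B)$. The removed terms thus contribute $O(B^{-3}B^{2+\epsilon})$. The total error is $O(e^{(1-\epsilon)(h-r)})$, and we integrate it against $e^{-h}\d h$.
\end{proof}

\subsection{A formula of Labesse and Langlands}

Let $\bar M$ be the quotient of $M$ by the centre of $G$. It is the same algebraic group for $\GSp(2)$ and $\Sp(2)$, and $\mu$ is defined on $\bar M(\A)$ modulo squares. We write $\langle\,\cdot\,\rangle_H^-$ for means over the corresponding fibres of $\bar M(F)\bsl\bar M(\A)$.

\begin{lem}\label{l:LL}
Let $\varphi$ be a function on $\bar M(F)\bsl\bar M(\A)$ that is integrable on the fibres and right invariant under $C=\prod_{v\notin S}\bar M(\fO_v)$. Then
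\[
\langle\varphi\rangle_H=\sum_{\chi\in\cX}\langle\varphi\cdot(\chi\circ\mu)\rangle_H^-.
\]
\end{lem}

\begin{proof}
We may take $H=0$. Let $M'$ be the image of $M(\A)^1$ in $\bar M(\A)^1$. For $\GSp(2)$ it is the whole group. For $\Sp(2)$ it is the kernel of the surjection $\mu:\bar M(\A)^1\to\A^\times/(\A^\times)^2$. In either case $\sum_\chi\chi\circ\mu$ is the characteristic function of the open subgroup $\bar M(F)M'C$, multiplied by its index. So both sides are the integral of $\varphi$ against the $M'C$-invariant probability measure on $\bar M(F)\bsl\bar M(F)M'C$.
\end{proof}

If $\phi\in C_c^\infty(F_S)$ is extended by the characteristic functions of the $\fO_v$, then for $\Re s>1$ the resulting Tate integrals are
\begin{equation}\label{e:tate}
\sum_{\chi\in\cX}\int_{\A^\times}\phi(t)\chi(t)|t|^s\d^\times t
=c_S\int_{F_S}\phi(x)\,|x|_S^{s-1}\Lambda(s,x)\d x .
\end{equation}

\subsection{Mean value formula}

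Siegel's formula \cite[Chapter III]{We} states that the mean of $\sum_{0\ne\xi\in F^2}\phi(\xi g)$ over $\SL(2,F)\bsl\SL(2,\A)$ is $\int_{\A^2}\phi$. As an identity of measures, it holds for every integrable Borel function $\phi$.

\begin{lem}\label{l:mean}
For every integrable Borel function $\Phi$ on $N_2(\A)$ and every $r$, we have $\langle\Theta_2\Phi\rangle_r=\int\Phi$. Furthermore, $\vol_{M_1}=\vol_{M_2}$.
\end{lem}

\begin{proof}
Conjugation by $n(0,y_2,y_3,y_4)$ adds $2(\xi_2y_3-\xi_3y_2)$ to the coordinate $\xi_4$ on $N_2$. Hence the mean over $N_2(F)\bsl N_2(\A)$ turns the sum over $\xi_4$ into an integral. Siegel's formula for $\SL(2)\subset M_2$ does the same for $(\xi_2,\xi_3)$.

Next let $M_1$ act on $\A^2=\A e_1+\A e_2$ and $M_2$ on $\A^2=\A e_2+\A e_4$. Take a non-zero test function $\phi\ge0$ on $\A^2$ invariant under the standard maximal compact subgroup of $\GL(2,\A)$. We integrate $\sum_{\xi\ne0}\phi(\xi m)$ over $M_i(F)\bsl M_i(\A)^1$, once by Siegel's formula and once by unfolding to $P_0\cap M_i$. This gives
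\[
\vol_{M_i}\int_{\A^2}\phi=\frac{\vol_{M_0}}{c_F}\int_{\A^\times}\phi(0,t)\,|t|^2\d^\times t,
\]
because the coroot lattice has covolume one in $\fa_{M_0}^{M_i}$. The right side is independent of $i$.
\end{proof}

\section{The Shintani zeta function}\label{s:shintani}

\subsection{Zeta integral}

Extend $\Phi\in C_c^\infty(V(F_S))$ to $V(\A)$ by the characteristic functions of the $V(\fO_v)$, and put
\[
Z(\Phi,s)=\int_\R\langle\Theta_1\Phi\rangle_r\,e^{-(2s-3)r}\d r .
\]
For $\gamma\in N_1^*$, the determinant of the form $p^{-1}\gamma p$ has idele norm $e^{-2r}$. So $\Theta_1\Phi$ vanishes when $r$ is sufficiently negative. By Proposition~\ref{p:equi}, $Z(\Phi,s)$ converges absolutely for $\Re s>3/2$, and
\begin{multline}\label{e:cont}
Z(\Phi,s)-\frac{e^{-(2s-3)T_1}}{2s-3}\int\Phi\\
=\int_\R\Bigl(\langle\Theta_1\Phi\rangle_r-\one_{r>T_1}\int\Phi\Bigr)e^{-(2s-3)r}\d r
\end{multline}
is holomorphic for $\Re s>1$.

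\subsection{Local zeta functions}

Let $V(F_v,d)$ be the set of forms with $-\det x\in d(F_v^\times)^2$. If $\chi$ is $1$ or $\chi_d$, then $\chi_v$ is constant on the non-zero values of such a form $x$. We call this constant $\chi_v(x)$. Writing $x\simeq\diag(c,-cd)$, we find
\begin{equation}\label{e:hasse}
\varepsilon_v(x)=(c,d)_v(-1,-d)_v=\chi_{d,v}(x)\,(-1,-d)_v .
\end{equation}

\begin{lem}\label{l:local}
Let $v\notin S$ and $\Re s\ge3/2$, and let $\chi\in\{1,\chi_d\}$ be unramified at $v$. Let $e\in\{0,1\}$ be the parity of $\operatorname{ord}_vd$. Then
\begin{multline*}
\frac{2c_v}{L_v(1,\chi_d)}\int_{V(\fO_v)\cap V(F_v,d)}\chi_v(x)\,|\det x|_v^{s-3/2}\d x\\
=\frac{\zeta_v(2s-1)\,L_v(2s,\chi)}{\zeta_v(2)\,L_v(2s,\chi_d)}\;q_v^{-e(s-1/2)} .
\end{multline*}
\end{lem}

\begin{proof}
Let $\pi$ be a prime element, $q=q_v$ and $y=q^{1/2-s}$. Extracting the largest power of $\pi$ from $x$ produces the factor $L_v(2s,\chi)$ and leaves the integral over primitive forms. These represent units, so $\chi_v(x)=1$ for them.

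Over the residue field, $x_3^2-x_1x_4=D$ has $q^2+(\frac Dq)q$ solutions, and it is smooth at the non-zero ones. Hence the image under $-\det$ of the measure on primitive forms has density $1+(\frac Dq)q^{-1}$ on $\fO_v^\times$ and $1-q^{-2}$ on $\pi\fO_v$. For $j\equiv e\bmod2$, the square class of $d$ meets $\pi^j\fO_v^\times$ in a set of measure $q^{-j}/(2c_v)$. So $2c_v$ times the integral over primitive forms is $(1-q^{-2})y/(1-y^2)$ if $e=1$. If $e=0$ and $\kappa=\chi_{d,v}(\pi)$, it is
\[
1+\frac\kappa q+(1-q^{-2})\frac{y^2}{1-y^2}
=\frac{(1-q^{-2})(1-\kappa q^{-2s})}{(1-\kappa q^{-1})(1-y^2)}.\qedhere
\]
\end{proof}

\subsection{Explicit formula}

\begin{thm}\label{t:shintani}
For $\Re s>3/2$ the series $\xi^S(s;d_S)$ converges absolutely, and
\begin{multline*}
Z(\Phi,s)=\frac{2^{|S|}}{2c_F^S}\int_{V(F_S)}\Phi(x)\,|\det x|_S^{s-3/2}\\
\times\Bigl\{\xi^S(s;-\det x)+\frac{\zeta^S(2s-1)}{\zeta^S(2)}\,\fL(x)\Bigr\}\d x .
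\end{multline*}
The function $\xi^S(s;d_S)$ extends meromorphically to $\Re s>1$. At $s=3/2$ it has a simple pole with residue $2^{-|S|}c_F^S$.
\end{thm}

\begin{proof}
The map $\diag({}^th^{-1},ch)\mapsto(a,h)=(c\det h,h)$ identifies $\bar M_1$ with $\GL(1)\times\PGL(2)$. The action on $V$ is $x\cdot(a,h)=c\,{}^thxh$. We have $\mu=c$, $|a|=e^{-r}$ and $\det(x\cdot(a,h))=a^2\det x$. Let $\mathrm{d}g$ be the product of $\mathrm{d}^\times a$ and the Tamagawa measure of $\PGL(2)$. The Tamagawa number of $\PGL(2)$ is $2$ \cite[Chapter III]{We}, so Lemma~\ref{l:LL} gives
\[
Z(\Phi,s)=\frac1{2c_F}\sum_{\chi\in\cX}\int_{\bar M_1(F)\bsl\bar M_1(\A)}
|a|^{2s}\chi(\mu(g))\sum_{x\in N_1^*}\Phi(x\cdot g)\d g .
\]

The $\bar M_1(F)$-orbits in $N_1^*$ are represented by the $\xd_d$, where $d$ runs through the non-trivial square classes. Put $E=F(\sqrt d)$. The stabilizer of $\xd_d$ has two components, each with a rational point. Its identity component is $\mathbb T=R_{E/F}\mathbb G_m/\mathbb G_m$, on which $\mu$ is the norm. The Tamagawa number of $\mathbb T$ is also $2$ \cite[Chapter III]{We}. That is, $\mathbb T(F)\bsl\mathbb T(\A)$ has volume $2L^S(1,\chi_d)$ for the measure given by a rational invariant form and the convergence factors $L_v(1,\chi_d)$, $v\notin S$.

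We unfold the orbit of $\xd_d$, which produces a factor $1/2$, and integrate first over $\mathbb T(F)\bsl\mathbb T(\A)$. The result is zero unless $\chi\in\{1,\chi_d\}$. The remaining integral over $\mathbb T(\A)\bsl\bar M_1(\A)$ is an Euler product. The map $g\mapsto x=\xd_d\cdot g$ is two-to-one from $\mathbb T(F_v)\bsl\bar M_1(F_v)$ onto $V(F_v,d)$, and $\chi_v(\mu(g))=\chi_v(x)$. The pull-back of $\mathrm{d}x$, multiplied by $a^{-3}$, is a rational invariant form on $\mathbb T\bsl\bar M_1$. By the product formula we may use it as the quotient form, and we may replace each $|a|_v^{2s-3}$ by $|\det x|_v^{s-3/2}$. The pair $(d,\chi)$ therefore contributes
\[
\frac{L^S(1,\chi_d)}{2c_F}\cdot2^{|S|}c_S\int_{\prod_{v\in S}V(F_v,d)}\Phi(x)\chi_S(x)\,|\det x|_S^{s-3/2}\d x
\]
times the product over $v\notin S$ of the quantities in Lemma~\ref{l:local}.

The terms with $\chi=1$ add up to the term with $\xi^S$. For real $s$ and $\Phi\ge0$ they are non-negative, which proves the absolute convergence and justifies the rearrangements. If $\chi_d\in\cX$, then $\prod_{v\in S}(-1,-d)_v=1$ by Hilbert reciprocity. So \eqref{e:hasse} shows that the terms with $\chi=\chi_d$ add up to the term with $\fL$.

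Finally take $G=\GSp(2)$ and a non-zero $\Phi\ge0$ supported where $-\det x\in d_S(F_S^\times)^2$. Then $\int\Phi(x)|\det x|_S^{s-3/2}\d x$ is entire and does not vanish at $s=3/2$. The last two assertions now follow from \eqref{e:cont}.
\end{proof}

\section{Structure of $\GSp(2)$ and $\Sp(2)$}

\subsection{Unipotent classes}\label{s:classes}

Let $\gamma\ne1$ be a unipotent element over $F$ or $F_v$. Its Jordan type is $(2,1,1)$, $(2,2)$ or $(4)$. The images of the powers of $\gamma-1$ form a line, a Lagrangian plane or a complete flag, respectively. So $\gamma$ determines a conjugate of $P_2$, $P_1$ or $P_0$. The elements that determine these three groups themselves are
\[
n_\mn(\alpha)\ \ (\alpha\ne0),\qquad n_\sub(x)\ \ (\det x\ne0),\qquad n(x)\ \ (x_1x_2\neq0),
\]
and two of them are conjugate in $G$ only if they are conjugate in that parabolic subgroup.

The group $P_2$ multiplies $\alpha$ by a similitude factor times an arbitrary square. The group $P_1$ acts by $x\mapsto\mu\,{}^thxh$. The torus $M_0$ multiplies $(x_1,x_2)$ by $(\mu a_2^{-2},a_2/a_1)$, where $a_1,a_2$ are the first two diagonal entries. Moreover,
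\begin{equation}\label{e:shifts}
\begin{aligned}
&\text{conjugation by $n(y)$ adds $x_2y_1-x_1y_2$ to $x_3$,}\\
&\text{conjugation by $n(0,0,y_3,y_4)$ adds $2x_2y_3$ to $x_4$,}
\end{aligned}
\end{equation}
so $x_3$ and $x_4$ do not affect the class of a regular $n(x)$. Binary forms over $F_v$ are classified up to similarity by the determinant, and up to isometry by the determinant and the Hasse invariant. With weak approximation, this proves the list of classes in Theorem~\ref{t:main}.

\begin{lem}\label{l:compare}
We have $J_G(n_\sub(\xd_1),f)=c_S\int_{N_2(F_S)}f_\bK(n)\d n$.
\end{lem}

\begin{proof}
For $g\in G(F_S)$, put
\[
A(g)=\int_{F_S^2}f_\bK(g^{-1}n(0,0,b,c)g)\,|b|_S\d b\d c .
\]
Since $2\alpha_3+\alpha_4$ is the sum of the positive roots, $A(pk)=\delta_{P_0}(p)A(1)$. Hence $A$ takes the same value $\|(1,y)\|_S^{-2}A(1)$ at ${}^tn(y,0,0,0)$ and at ${}^tn(0,y,0,0)$. These two elements conjugate $n(0,0,b,c)$ into
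\[
n(0,by,b,c)\qquad\text{and}\qquad n(cy^2-2by,\,0,\,b-cy,\,c).
\]
Regard these as maps of $(y,b,c)\in F_v^3$, and ignore null sets. The first is a bijection onto $N_2(F_v)$ with Jacobian $|b|_v$. The second is two-to-one onto the split forms with Jacobian $|2b|_v$. Integration over $y\in F_S$ gives $\int_{N_2(F_S)}f_\bK=2^{|S|}\int_{[\xd_1]}f_\bK$.
\end{proof}

\subsection{Weight factors}\label{s:weights}

We recall the construction of \cite[\S\S3--5]{A88}. Let $P=MN\supset P_0$, let $u\in M(F_S)$ be unipotent, and let $\nu\in N(F_S)$ be generic. For a regular element $a$ of the split centre of $M(F_S)$, define $\eta\in N(F_S)$ by
\[
\eta^{-1}au\eta=au\nu .
\]
The parabolic subgroups with Levi component $M$ are the groups $Q=\sigma P$, where $\sigma$ is in the Weyl group and $\sigma=\pm1$ if $P$ is maximal. Consider the points $\sigma T-H_Q(\eta)$, projected to $\fa_M^G$. They converge as $a\to1$ after one subtracts suitable linear combinations of the functions $\log|a^\beta-a^{-\beta}|_S$, where $\beta$ runs through the positive reduced roots. We call the limits \emph{finite parts}. They are well defined, because these functions are linearly independent modulo bounded functions. Since $|2|_S=1$, the finite part of $\log|a^{k\beta}-1|_S$ is zero for $k=\pm1,\pm2$. In particular, the variant of the definition in \cite[Section 2.4]{HW} gives the same limits.

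The weight $w_M(u\nu,T)$ is Arthur's volume of the family of finite parts. This is the translation-invariant polynomial that gives the volume of the convex hull for positive orthogonal families. The weighted orbital integrals are
\[
J_M^T(1,f)=\int_{N(F_S)}f_\bK(n)\,w_M(n,T)\d n
\]
and, for the elements $u$ in \eqref{e:rankone},
\[
J^T_{M_i}(u,f)=c_S\int f_\bK(n(x))\,w_{M_i}(n(x),T)\d x .
\]
The last integral is over $F_S^4$ if $i=1$ and over $[\alpha]\times F_S^3$ if $i=2$.

For $Y\in\fa_{M_0}^G$ we use the coordinates $y_i=\alpha_i(Y)$ and set
\[
\omega(Y)=(y_1+2y_2)^2-2y_2^2=y_1^2+4y_1y_2+2y_2^2 .
\]
For dominant $Y$ this is the area of the convex hull of the Weyl orbit of $Y$. Indeed, the hull is a square of side $y_1+2y_2$ from which four corners with legs $y_2$ have been cut.

\begin{prop}\label{p:weights}
Let $x_1x_2\in F_S^\times$, and define $X=X(x)$ by $\alpha_i(X)=\log|x_i|_S$ for $i=1,2$. Then
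\[
w_{M_0}(n(x),T)=\omega(T+X),\qquad w_{M_i}(n(x),T)=2\varpi_i(T+X).
\]
For generic elements of $N_1(F_S)$ and $N_2(F_S)$ we have
\begin{align*}
w_{M_1}(n_\sub(x),T)&=2T_1+\log|\det x|_S,\\
w_{M_2}(n(0,x_2,x_3,x_4),T)&=2T_2+\log\|(x_2,x_3,x_4/2)\|_S .
\end{align*}
\end{prop}

\begin{proof}
The representations with highest weights $\varpi_2$ and $\varpi_1$ have the ordered bases $e_1,e_2,e_4,e_3$ and
\[
e_1\wedge e_2,\quad e_1\wedge e_4,\quad e_1\wedge e_3-e_2\wedge e_4,\quad e_2\wedge e_3,\quad e_4\wedge e_3 .
\]
In these bases $n(x)$ is upper triangular, with superdiagonals $(x_2,x_1,-x_2)$ and $(x_1,-x_2,2x_2,x_1)$. An entry involving $x_k$ joins two weights that differ by $\alpha_k$.

Let $u\nu=n(x)$, $P\subset P_i$ and $Q=\sigma P$. Write $b_1,\dots,b_m$ for the basis belonging to $\varpi_i$, and $a_1,\dots,a_m$ for the eigenvalues of $a$. The vector $b_j$ of weight $-\sigma\varpi_i$ has height one and spans a $Q$-stable line. Hence
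\[
-\sigma\varpi_i(H_Q(\eta))=\log\|b_j\eta\|_S ,
\]
and $b_j\eta$ is an eigenvector of $an(x)$ with eigenvalue $a_j$. The operator $\prod_{l>j}(an(x)-a_l)$ kills $b_{j+1},\dots,b_m$, so it kills $b_j\eta-b_j$. Therefore
\[
\prod_{l>j}(a_j-a_l)\cdot b_j\eta=b_j\prod_{l>j}(an(x)-a_l)\longrightarrow b_j(n(x)-1)^{m-j}\qquad(a\to1).
\]
The limit is $b_m$ times the product of the last $m-j$ superdiagonal entries. Each $a_j/a_l$ is $a^\beta$ or $a^{2\beta}$ for a reduced root $\beta$. So the finite part of $\log\|b_j\eta\|_S$ is
\[
(\varpi_i-\sigma\varpi_i)(X)=\sigma\varpi_i(\sigma X-X).
\]
The finite part of $\sigma T-H_Q(\eta)$ is thus $\sigma(T+X)-X$. This proves the first two formulas.

Now let $P=P_i$ be maximal, $u=1$ and $\nu=n(x)$. Then $w_{M_i}-2T_i$ is the finite part of $\log\|b_1\eta\|_S$. Put $t=a^{-\alpha_i}$. For $i=1$ we have $\eta=n_\sub(x/(1-t))$, and the dominant coordinate of $b_1\eta$ is $\pm\det x/(1-t)^2$. For $i=2$ we have
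\[
b_1\eta=\Bigl(1,\frac{x_2}{1-t},\frac{x_4}{1-t^2},\frac{x_3}{1-t}\Bigr).
\]
The last two formulas follow as $t\to1$.
\end{proof}

\section{The geometric side of the trace formula}

We write each of the four integrands as a sum over $P(F)\bsl G(F)$ for a single $P$. We then show that the unfolded integral over $P(F)\bsl G(\A)^1$ converges absolutely, and evaluate it by \eqref{e:iwasawa}. For $J_\mn$, $J^T_\sub$ and $J^T_\reg$, the group $P$ is the one found in Section~\ref{s:classes}. Throughout, $\Phi_k(n)=f(k^{-1}nk)$ on the unipotent radical of $P$. These functions form a bounded set as $k$ runs through $\bK$.

\subsection{Minimal contribution}

\begin{thm}\label{t:min}
The integral $J_\mn(f)$ converges absolutely and equals
\[
\frac{\vol_{M_2}}{2c_F}\sum_{[\alpha]}\Lambda(2,\alpha)\,J_G(n_\mn(\alpha),f).
\]
\end{thm}

\begin{proof}
The group $P_2$ acts on $x_4$ by a character $t_4$, which maps $\bar M_2(\A)$ onto $\A^\times$ and agrees with $\mu$ modulo squares. Also $|t_4|=e^{-2r}$ and $\delta_{P_2}^{-1}=|t_4|^2$. By \eqref{e:iwasawa} and Lemma~\ref{l:LL},
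\[
J_\mn(f)=\frac{\vol_{M_2}}{2c_F}\sum_{\chi\in\cX}\int_{\A^\times}f_\bK(n_\mn(t))\chi(t)\,|t|^2\d^\times t .
\]
This is finite for a majorant of $|f|$, and we apply \eqref{e:tate}.
\end{proof}

\subsection{Subregular contributions}

\begin{thm}\label{t:sub}
The integral $J^T_\sub(f)$ converges absolutely and equals
\[
\frac{\vol_{M_1}}2J^T_{M_1}(1,f)+\frac{\vol_{M_1}}{2c_F}\sum_{[x]}
\bigl\{\fC_F(S,-\det x)+\fL(x)\bigr\}J_G(n_\sub(x),f).
\]
\end{thm}

\begin{proof}
After division by $\delta_{P_1}$, the unfolded integrand is $\Theta_1\Phi_k-\tau_1\int\Phi_k$. It vanishes for $r$ sufficiently negative, so it is integrable by Proposition~\ref{p:equi}. Let $\Phi=f_\bK|_{N_1}$. By \eqref{e:cont}, $J^T_\sub(f)/\vol_{M_1}$ is the sum of $T_1\int\Phi$ and the constant term of $Z(\Phi,s)$ at $s=3/2$.

The integrals $\int_{[x]}\Phi(y)|\det y|_S^{s-3/2}\d y$ are holomorphic near $s=3/2$, since small negative powers of $|\det y|_S$ are locally integrable. By Theorem~\ref{t:shintani}, the constant term is therefore
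\[
\frac12\int_{V(F_S)}\Phi(x)\Bigl\{\log|\det x|_S+\frac{2^{|S|}c_S}{c_F}\bigl(\fC_F(S,-\det x)+\fL(x)\bigr)\Bigr\}\d x .
\]
It remains to insert Proposition~\ref{p:weights}.
\end{proof}

\begin{thm}\label{t:spl}
The integral $J^T_\spl(f)$ converges absolutely and equals
\[
\frac{\vol_{M_2}}2J^T_{M_2}(1,f)+\frac{\vol_{M_1}}{2c_F}\,c_F^S\,\frac{(\zeta^S)'(3)}{\zeta^S(3)}\,J_G(n_\sub(\xd_1),f).
\]
\end{thm}

\begin{proof}
For row vectors $a$ and $b$, let $a\cdot b$ be the endomorphism $y\mapsto\langle y,a\rangle b+\langle y,b\rangle a$. Then $g^{-1}(a\cdot b)g=\mu(g)^{-1}(ag)\cdot(bg)$, and
\[
n(0,x_2,x_3,x_4)=1+e_3\cdot(0,x_2,x_4/2,x_3).
\]
Put $\ell(1+e_3\cdot b)=\log\|b\|$ on $N_2(\A)$. This function is locally integrable, because
\begin{equation}\label{e:log}
\int_{\fO_v^3}\log\|b\|_v\d b=-\log q_v\sum_{j\ge1}q_v^{-3j}=\frac{\zeta_v'(3)}{\zeta_v(3)} .
\end{equation}

The rational conjugates of $n_\sub(\xd_1)$ are the elements $\gamma=1+a\cdot b$ with $a,b\in F^4$ independent and $\langle a,b\rangle=0$. Such a $\gamma$ determines the unordered pair of lines $Fa$, $Fb$. One of them is $Fe_3$ exactly when $\gamma\in N_2^*$. Given $g\in G(\A)^1$, we assign $\gamma$ to $Fa$ if $\|ag\|<\|bg\|$, and we share it equally between the two lines in case of a tie. This rule is $G(F)$-equivariant, and the lines are parametrized by $P_2(F)\bsl G(F)$. So it unfolds the sum over $\gamma$.

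For $\gamma=1+e_3\cdot b$ and $g=pk$ we have
\[
\log\|e_3g\|=-r,\qquad \ell(p^{-1}\gamma p)=\log\|e_3g\|+\log\|bg\| .
\]
The share of $Fe_3$ is therefore $\theta(2r+\ell(p^{-1}\gamma p))$, where $\theta=\frac12(1+\operatorname{sgn})$. After division by $\delta_{P_2}$, the unfolded integrand is
\[
\Theta_2\bigl(\Phi_k\cdot(\theta(2r+\ell)-\one_{r>T_2})\bigr)
+\one_{r>T_2}\Bigl(\Theta_2\Phi_k-\int\Phi_k\Bigr).
\]
The second summand is integrable by Proposition~\ref{p:equi}, and its integral is zero by Lemma~\ref{l:mean}. In the first, $\theta(2r+\ell)-\one_{r>T_2}$ has constant sign as a function of $r$, and its integral is $T_2+\ell/2$. We apply Lemma~\ref{l:mean}, first with absolute values and then without. This proves the absolute convergence and the formula
\[
J^T_\spl(f)=\frac{\vol_{M_2}}2\int_{N_2(\A)}f_\bK(n)\,(2T_2+\ell(n))\d n .
\]
By Proposition~\ref{p:weights} and \eqref{e:log}, the last integral is
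\[
J^T_{M_2}(1,f)+\frac{(\zeta^S)'(3)}{\zeta^S(3)}\int_{N_2(F_S)}f_\bK(n)\d n .
\]
We conclude by Lemma~\ref{l:compare} and the equality $\vol_{M_2}=\vol_{M_1}$.
\end{proof}

\subsection{Regular contribution}

The quadratic form $\frac12\alpha_1\varpi_1+\alpha_2\varpi_2$ on $\fa_{M_0}^G$ is positive definite. Hence:
\begin{equation}\label{e:sign}
\begin{gathered}
\text{for each $H\neq0$ there is an $i$ such that $\alpha_i(H)$ and $\varpi_i(H)$}\\
\text{have the same sign and absolute values $\gg\|H\|$.}
\end{gathered}
\end{equation}
In particular, Arthur's function
\[
\Gamma(H,Y)=\prod_{i=1}^2\bigl(\one_{\alpha_i(H)>0}-\one_{\varpi_i(H-Y)>0}\bigr)
\]
vanishes unless $\|H\|\ll\|Y\|$. Its integral over $H$ is a polynomial in $Y$ \cite[Lemma 2.2]{A81}. For dominant $Y$, it is the characteristic function of the set $\alpha_i(H)>0$, $\varpi_i(H)\le\varpi_i(Y)$ $(i=1,2)$. This set is the part of the convex hull of the Weyl orbit of $Y$ that lies in the positive chamber. So for all $Y$,
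\begin{equation}\label{e:gamma}
\int_{\fa_{M_0}^G}\Gamma(H,Y)\d H=\tfrac18\,\omega(Y).
\end{equation}

\begin{thm}\label{t:reg}
The integral $J^T_\reg(f)$ converges absolutely and equals
\begin{multline*}
\frac{\vol_{M_0}}8J^T_{M_0}(1,f)+\frac12\sum_{i=1}^2\sum_{u\ne1}a^{M_i}(S,u)J^T_{M_i}(u,f)\\
+\frac{\vol_{M_0}}{4c_F^2}\sum_{[\alpha]}\sum_{\chi\in\cX}\chi_S(\alpha)
\bigl\{2\fc(\chi)\fc(1)+w(\chi)\fc'(\chi)c_F^S\bigr\}J_G(n_\reg(\alpha),f).
\end{multline*}
\end{thm}

\begin{proof}
A regular unipotent element of $G$, $M_1$ or $M_2$ lies in a unique Borel subgroup of that group. So all terms unfold to $P_0(F)\bsl G(\A)^1$. Write $g=umk$, $H=H_{P_0}(m)$ and $h_i=\alpha_i(H)$, so that $|t_i|=e^{-h_i}$. Let $\phi_k(x_1,x_2)=\int\Phi_k(n(x))\d x_3\d x_4$. After division by $\delta_{P_0}$, the unfolded integrand is
\begin{equation}\label{e:product}
\bigl((R_{t_1}-\tau_1I)\otimes(R_{t_2}-\tau_2I)\bigr)\phi_k
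\end{equation}
plus the error made by replacing, in the term $P=G$, the sums over $\xi_3$ and $\xi_4$ by integrals. This error is supported in $|t_1|,|t_2|\ll1$, where it is $O(|t_1t_2|)$ by \eqref{e:inner}. Hence it is integrable. Its mean over $u\in N_0(F)\bsl N_0(\A)$ is zero, since by \eqref{e:shifts} this mean turns first the sum over $\xi_4$ and then the sum over $\xi_3$ into integrals.

Both factors in \eqref{e:product} are bounded. For large $H$, choose $i$ as in \eqref{e:sign}. If the sign is positive, then $\tau_i=1$ and the $i$-th factor is $O(e^{-h_i})$ by Lemma~\ref{l:riemann}. If it is negative, then $\tau_i=0$ and that factor gives zero. Thus \eqref{e:product} decays exponentially in $H$, and the convergence is proved.

Put $\phi=\int_\bK\phi_k\d k$ and
\[
E(H)=\langle(R_{t_1}\otimes R_{t_2})\phi\rangle_H,\qquad
\varrho=\frac{\partial^2E}{\partial h_1\,\partial h_2}.
\]
Then $\varrho$ is given by the same formula as $E$, with $\phi$ replaced by the mixed derivative of $e^{-h_1-h_2}\phi(e^{-h_1}x_1,e^{-h_2}x_2)$ at $h=0$. This test function has integral zero in each variable. By Lemma~\ref{l:riemann}, $E$ and $\varrho$ are supported where $h_1,h_2$ are bounded below, and $\varrho\ll e^{-\max(h_1,h_2)}$. Consequently
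\[
E(H)=\int\one_{h_1>y_1}\one_{h_2>y_2}\,\varrho(Y)\d y_1\d y_2 .
\]
Letting $h_i\to\infty$ replaces $R_{t_i}$ by $I$ on the left and $\one_{h_i>y_i}$ by $1$ on the right. So the mean of \eqref{e:product}, integrated over $\bK$, is $\int\Gamma(H-Y,T-Y)\varrho(Y)\d y_1\d y_2$. By \eqref{e:gamma} and Fubini's theorem,
\begin{equation}\label{e:moment}
J^T_\reg(f)=\frac{\vol_{M_0}}8\int\omega(T-Y)\,\varrho(Y)\d y_1\d y_2 .
\end{equation}

The Laplace transform of $\varrho$ is holomorphic for $\Re s_i>-1/2$, and for $\Re s_i>0$ it is $s_1s_2$ times that of $E$. The pair $(t_1,t_2)$ identifies $\bar M_0$ with $\GL(1)^2$, and $\mu=t_1$ modulo squares. So Lemma~\ref{l:LL} and \eqref{e:tate} give
\begin{gather*}
\int e^{-s_1y_1-s_2y_2}\varrho(Y)\d y_1\d y_2
=\int_{F_S^4}f_\bK(n(x))\,|x_1|_S^{s_1}|x_2|_S^{s_2}\,C(s,x_1)\d x,\\
C(s,\alpha)=\frac{s_1\Lambda(1+s_1,\alpha)}{c_F^S}\cdot\frac{s_2\,\zeta^S(1+s_2)}{c_F^S}.
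\end{gather*}
Let $\partial=(\partial_1,\partial_2)$ denote differentiation in $s$ at $s=0$. The integral in \eqref{e:moment} is obtained by applying $\omega(T+\partial)$. It therefore equals
\[
\int_{F_S^4}f_\bK(n(x))\;\omega(T+X(x)+\partial)\,C(s,x_1)\d x .
\]
The partial derivatives of $\omega$ in $y_1$ and $y_2$ are $4\varpi_2$ and $4\varpi_1$. By Proposition~\ref{p:weights},
\[
\omega(T+X+\partial)=w_{M_0}+2w_{M_2}\partial_1+2w_{M_1}\partial_2+\omega(\partial).
\]
Finally, $C(0,\alpha)=1$ and
\begin{gather*}
c_F^S\,\partial_1C=\sum_{\chi\in\cX}\chi_S(\alpha)\fc(\chi),\qquad c_F^S\,\partial_2C=\fc(1),\\
(c_F^S)^2\,\omega(\partial)C=\sum_{\chi\in\cX}\chi_S(\alpha)\bigl\{2\fc'(\chi)c_F^S+4\fc(\chi)\fc(1)\bigr\}+4\fc'(1)c_F^S .
\end{gather*}
We insert these values into \eqref{e:moment}. In view of $c_F^S=c_F/c_S$ and \eqref{e:rankone}, the result is the asserted formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
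The classes were listed in Section~\ref{s:classes}. Theorems \ref{t:min}--\ref{t:reg} give the absolute convergence for every $T$. Adding their four formulas to $\vol_Gf(1)$, we obtain \eqref{e:fine} with the coefficients stated in Theorem~\ref{t:main}. These are Arthur's coefficients by uniqueness.
\end{proof}

\end{document}
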